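# The Simultaneous Interval Number Is Hard to Approximate, Even When It Is Small

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simultaneous interval number $\mathsf{si}(G)$ is the least number of labels needed to give every vertex of $G$ an interval and a label set so that adjacency means intersecting in both. Beisegel et al. proved that this parameter is NP-hard to compute and asked what happens when its value is bounded. We show that deciding $\mathsf{si}(G)\le d$ is NP-complete for every fixed $d\ge 3$. Moreover, for every $\varepsilon>0$ it is NP-hard to distinguish $n$-vertex graphs with $\mathsf{si}(G)\le 5$ from those with $\mathsf{si}(G)>n^{1/2-\varepsilon}$, and graphs with $\mathsf{si}(G)\le 7$ from those with $\mathsf{si}(G)>n^{1-\varepsilon}$. The last exponent is best possible. Hence, unless P = NP, no XP algorithm approximates the parameter within any function. Nevertheless, independent sets and dominating sets of size $k$ can be found in time $2^{k\,\mathsf{si}(G)}n^{O(1)}$ without a representation. This exponent is asymptotically optimal under the Exponential Time Hypothesis, and both problems are XNLP-hard when parameterized by $\mathsf{si}(G)$ alone.

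**Keywords.** Interval graph, simultaneous representation, width parameter, hardness of approximation, parameterized complexity

## 1 Introduction

Algorithms that exploit a width parameter usually start from a decomposition of small width, so it matters whether one can be found. For treewidth and cliquewidth this is possible, at least approximately, in FPT time [6, 19]. Recognizing graphs of mim-width at most $d$ is NP-hard for constant $d$ [4], already for $d=2$ [15]. Bonnet [10] recently excluded polynomial-time constant-factor approximations for all three parameters. Results of this kind leave room for an *XP approximation*: an algorithm that runs in polynomial time for every fixed $d$ and either reports that the width exceeds $d$ or returns a decomposition of width at most $f(d)$.

We study this question for the simultaneous interval number $\mathsf{si}(G)$ of Beisegel, Chiarelli, Köhler, Milanič, Muršič, and Scheffler [1]. The parameter originates in the simultaneous representation problem, which asks for interval representations of $d$ given graphs that agree on shared vertices. That problem is polynomial for two graphs [5, 17] and NP-complete when $d$ is part of the input [9].

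Beisegel et al. showed that computing $\mathsf{si}(G)$ is NP-hard, by a reduction from edge clique cover in which the number of labels grows with the input. Given a representation with $d$ labels, they solve the Independent Set and Dominating Set problems with solution size $k$ in time $O(2^{kd}n)$. Their foremost open questions are the recognition problem for fixed $d$ and the existence of an FPT or XP approximation. They also ask whether these two problems are FPT in $d$ alone, and whether their running times can be improved. Later work gives FPT algorithms for computing $\mathsf{si}(G)$ under parameterizations based on modular partitions [11, 20]. The existence of an XP algorithm is stated as open again in [11].

**Our Contribution.** In Section 2 we show that deciding $\mathsf{si}(G)\le d$ is NP-complete for every fixed $d\ge3$. The same reduction shows that the simultaneous representation problem is NP-complete for three interval graphs. Our main result, in Section 3, is that it is NP-hard to distinguish

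$$\mathsf{si}(G)\le 5\ \text{ from }\ \mathsf{si}(G)>n^{1/2-\varepsilon},\qquad\text{and}\qquad \mathsf{si}(G)\le 7\ \text{ from }\ \mathsf{si}(G)>n^{1-\varepsilon}.$$

This rules out an XP approximation for every function $f$, unless P = NP. The assumption that a representation is given thus becomes a real restriction. In Section 4 we remove it for independent sets and dominating sets and prove lower bounds for both problems. Table 1 gives an overview. We do not settle the recognition problem for $d=2$.

*Table 1. Summary of results. Here $d$ bounds $\mathsf{si}(G)$, and $O^*$ hides polynomial factors.*

| problem | previously | this paper |
|---|---|---|
| $\mathsf{si}(G)\le d$, fixed $d\ge 3$ | open | NP-complete |
| XP approximation of $\mathsf{si}$ | open | none unless P = NP |
| ind./dom. set of size $k$ | $O^*(2^{kd})$ with a representation | $O^*(2^{kd})$ without one, ETH-tight |
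| ind./dom. set, parameter $d$ | FPT status open | XNLP-hard |
| minimum dom. set | $n^{O(d)}$ with a representation | $n^{O(d^2)}$ without one |

**Definitions and Notation.** Graphs are finite and simple, $n$ is the number of vertices, $N[v]$ is the closed neighborhood of $v$, and $[d]=\{1,\dots,d\}$. A *$d$-simultaneous interval representation* $(R,L)$ of $G$ assigns to each vertex $v$ an interval $R(v)=[\ell(v),r(v)]$ and a label set $L(v)\subseteq[d]$, such that distinct vertices $u,v$ are adjacent if and only if $R(u)\cap R(v)\ne\emptyset$ and $L(u)\cap L(v)\ne\emptyset$. The least such $d$ is $\mathsf{si}(G)$. We use closed intervals and allow single points, which is equivalent to using open intervals as in [1].

We often identify a vertex with its interval. A *label of an edge* $uv$ is an element of $L(u)\cap L(v)$. Non-adjacent vertices that share a label have disjoint intervals. The two sides of the origin are denoted by $+$ and $-$. Formulas have variables $x_1,\dots,x_N$ and $M$ clauses.

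## 2 Recognition with a Fixed Number of Labels

Both of our NP-hardness proofs force many intervals through one point. The argument for this is taken from [1, Section 4].

**Observation 2.1.** *Let $Z$ be an independent set of more than $d$ vertices, and let $K$ be a non-empty set of vertices adjacent to all of $Z$. In every $d$-simultaneous interval representation, the intervals of $K$ have a common point.*

Indeed, two vertices of $Z$ share a label and are therefore disjoint. Every interval of $K$ covers the space between them.

**Problem 1** (Planar Monotone 3-SAT).
**Input:** A formula whose clauses have at most three literals, either all positive or all negative, with a crossing-free drawing. The variables are disjoint segments on the horizontal axis, in the order $x_1,\dots,x_N$. Positive clauses are horizontal segments above the axis, negative clauses lie below it, and vertical segments join each clause to its variables.
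**Question:** Is the formula satisfiable?

This problem is NP-complete [3]. Reading the vertical segments from left to right orders the occurrences of each sign. In this order the indices of the variables do not decrease, and

(NC) no two distinct clauses $C,C'$ appear as a subsequence $C,C',C,C'$.

Fix $d\ge3$ and an instance of Problem 1. We first list some vertices called *markers*. The list starts with two *posts*, one of each sign. For $i=1,\dots,N$ it continues with a marker $a_i$, two consecutive posts for each occurrence of $x_i$, and a marker $b_i$. The occurrences of each sign are listed in their order. The two posts of an occurrence inherit its sign and form a *window* of its clause. The listed markers get the *levels* $2,\dots,q-1$ in this order. Two final posts $e_+$ and $e_-$, of the indicated signs, get level $q$.

Now choose a side $\sigma_i$ for every variable and a window for every clause, and consider the following *template*.

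| vertex | interval | label set |
|---|---|---|
| $k_h$, $1\le h<q$ | $[-h,h]$ | $\{1\}$ |
| $k_+$ and $k_-$ | $[-q+1,q]$ and $[-q,q-1]$ | $\{1\}$ |
| $w_3$ | $[-1,1]$ | $\{3\}$ |
| $w_j$, $j\in[d]\setminus\{1,3\}$ | $[-q,q]$ | $\{j\}$ |
| $z_0,\dots,z_d$ | distinct points of $[-1,1]$ | $[d]$ |
| $e_\sigma$ | the point $\sigma q$ | $[d]$ |
| other post of sign $\sigma$ and level $h$ | the point $\sigma h$ | $\{1,2\}$ |
| one *closer* for any two successive posts of the same sign that do not form a window | from one post to the other | $\{2\}$ |
| $f_C$, for each clause $C$ | from the first to the last post of the windows of $C$ | $\{2\}$ |
| $a_i$ or $b_i$, of level $h$ | the point $\sigma_i h$ | $\{1,3\}$ |
| $m_i$ | from $a_i$ to $b_i$ | $\{3\}$ |
| $u_C$ | midpoint of the chosen window of $C$ | $\{2,3\}$ |
| $u'_C$ | the same point | $\{3\}$ |

By (NC), the interval $f_{C'}$ contains either all windows of $C$ or none. So $u_C$ is adjacent to $f_{C'}$ exactly when $f_{C'}\supseteq f_C$ in the template. The only pairs whose adjacency depends on our choices are $m_iu_C$ and $m_iu'_C$. Let $G$ be the graph represented by the template, with all these pairs declared non-adjacent.

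**Theorem 2.2.** *For every fixed $d\ge3$, it is NP-complete to decide whether $\mathsf{si}(G)\le d$.*

*Proof.* Membership in NP is clear. Suppose that the formula is satisfiable. Let $\sigma_i$ be $-$ if $x_i$ is true and $+$ otherwise, and choose for each clause the window of a true literal. Then no $u_C$ lies in any $m_i$, so the template represents $G$.

Conversely, let $(R,L)$ be a $d$-simultaneous interval representation of $G$. Call the vertices $k_h,k_\pm,w_j$ the *core*. By Observation 2.1, the core intervals have a common point. For every $k\in\{k_1,\dots,k_{q-1},k_+,k_-\}$, the $d$ vertices $k,w_2,\dots,w_d$ are independent and not isolated. Their label sets are therefore disjoint singletons, and we may assume $L(k)=\{1\}$ and $L(w_j)=\{j\}$.

It follows that every $z_i$ has all labels, so these vertices are pairwise disjoint. One of them, say $z$, is neither the leftmost nor the rightmost and is thus contained in every core interval. Assume $0\in R(z)$. Every vertex other than the core and the $z_i$ avoids $R(z)$, so every connected set of such vertices lies on one side of $0$. This applies to each path $a_im_ib_i$. It also applies to the posts of each sign, which are connected through the closers and the vertices $f_C$.

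All markers have label $1$ and are pairwise disjoint. If markers $s,s'$ of levels $h<h'$ lie on the positive side, then $k_h$ meets $s$ but not $s'$, so $\ell(s)\le r(k_h)<\ell(s')$. Hence the markers on either side are ordered by level, starting from $0$. If $e_+$ and $e_-$ were both on the positive side, we would get
$$\ell(e_+)\le r(k_+)<\ell(e_-)\le r(k_-)<\ell(e_+).$$
The negative side is symmetric. We may thus assume that the posts of sign $\sigma$ lie on side $\sigma$. Set $x_i$ to true if and only if $a_im_ib_i$ lies on the negative side.

Let $C$ be a clause, without loss of generality a positive one. All posts, closers, and vertices $f_{C'}$, as well as $u_C$, are adjacent to $w_2$ and so have label $2$. Among them, adjacency means intersection. The interval $f_C$ lies strictly between the positive post preceding the first window of $C$ and the one following its last window. The interval $u_C$ meets $f_C$ and avoids all posts and closers. It therefore lies inside a window between the first and the last window of $C$, inclusive.

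Suppose this window belongs to a clause $C'\ne C$. Then $f_{C'}$ covers it and is adjacent to $u_C$. But (NC) shows that $f_{C'}\subsetneq f_C$ in the template, a contradiction. So the window belongs to an occurrence of some $x_i$ in $C$.

Let $y$ be a common point of $u_C$ and $u'_C$. It lies between $0$ and $e_+$, and hence in $k_+,w_2,w_4,\dots,w_d$. As $u'_C$ is adjacent to none of these, $L(u'_C)=\{3\}$. If $x_i$ were false, then $y$ would lie between $a_i$ and $b_i$ and hence in $m_i$. The same argument would give $L(m_i)=\{3\}$, making $m_i$ adjacent to $u'_C$. So $x_i$ is true and satisfies $C$. ∎

The label sets in the template do not depend on our choices. The reduction therefore remains correct if the labeling is part of the input. Together with [17], this determines the complexity of the simultaneous representation problem for every number of interval graphs.

**Corollary 2.3.** *Deciding whether $d$ given interval graphs are simultaneously representable is polynomial for $d\le 2$ and NP-complete for every fixed $d\ge3$.*

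## 3 Complexity of Approximating the Simultaneous Interval Number

The obstruction in Section 2 can be overcome with additional labels. We now build one that withstands polynomially many labels. Again, a core of long intervals passes through the origin. Almost all other vertices form cliques, each of which has to choose a side. A *test* forbids certain cliques to choose the same side. If they do, their endpoints are tied together along a graph without small balanced cuts, and this forces many different labels at one point.

### 3.1 Increasing Maps

Let $\rho\in\{2,3\}$, let $W\ge 4$ be a power of $4$, and let $I=\{0,\dots,W-1\}$. We use strictly increasing partial maps $\varphi_0,\dots,\varphi_{\rho-1}$ on $I$, where $\varphi_0$ is the identity.

- For $\rho=2$, let $\varphi_1(s)=s+\sqrt W$ for $s<W-\sqrt W$, and put $\beta=\sqrt W$.
- For $\rho=3$, let $\varphi_1(s)=2s$ for $s<W/2$ and $\varphi_2(s)=2s-W$ for $s\ge W/2$, and put $\beta=W/(8\log_2W)$.

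A set $S\subseteq I$ *splits* a pair if it contains exactly one of its entries. Let $\gamma(S)$ count the split pairs among the pairs $(s,s+1)$ and $(s,\varphi_k(s))$, $k\ge1$, with multiplicity.

The next lemma is a form of the standard bisection bounds for grids and de Bruijn graphs (see [18]). The idea of obtaining expansion from a few increasing maps comes from monotone expanders [12].

**Lemma 3.1.** *If $|S|=W/2$, then $\gamma(S)\ge\beta$.*

*Proof.* For $\rho=2$, the pairs include the edges of a $\sqrt W\times\sqrt W$ grid. Suppose fewer than $\sqrt W$ of them are split. Then some row and some column contain no split pair, and we may assume that both lie in $S$. Every element of $I\setminus S$ then lies in a row and in a column with a split pair. Together there are fewer than $\sqrt W$ such rows and columns, so $|I\setminus S|<W/4$, a contradiction.

For $\rho=3$, let $\kappa=\log_2W$. We can walk from any $s$ to any $t$ in $\kappa$ steps $z\mapsto(2z+b)\bmod W$, where $b$ runs through the bits of $t$, starting with the most significant one. For each $i$, every $z$ is the start of the $i$-th step for exactly $W$ pairs $(s,t)$. Each of the $W^2/4$ walks from $S$ to $I\setminus S$ has a step that leaves $S$. Hence at least $W/(4\kappa)$ elements $z$ are the start of such a step. For each of them, $(z,z')$ or $(z',z'+1)$ is split, where $z'=2z\bmod W$. Every counted pair arises from at most two elements $z$. ∎

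### 3.2 The Construction

Given a CNF formula with clauses $C_1,\dots,C_M$, we construct a graph $G$. The $2\rho+1$ labels used in this description will yield a representation when the formula is satisfiable.

**Groups.** The following *groups* will be cliques. Each has one label and one or two *allowed sides*. We write $B_{0,j}=B_0$ and $B_{N,j}=B_N$ for all $j$.

| groups | label | allowed sides |
|---|---|---|
| $X_i$ and $A_{i,j}$ for $i\in[N]$, $j\in[M]$ | $a$ | both |
| $Y_{i,k}$ for $i\in[N]$, $1\le k<\rho$ | $y_k$ | both |
| $B_0$, $B_N$, and $B_{i,j}$ for $1\le i<N$, $j\in[M]$ | $b$ | both |
| $F^\sigma_k$ for $\sigma\in\{+,-\}$, $0\le k<\rho$ | $f_k$ | $\sigma$ |

**Tests.** A *test* involves several groups with distinct labels. It adds to each of them a *probe*, that is, a sequence $\pi=(\pi(s))_{s\in I}$ of new vertices carrying the label of the group. Two probes $P$ and $Q$ of the test are its *hubs*. They are connected by $\rho$ *routes*, numbered $0,\dots,\rho-1$, which may pass through the other probes. There are three kinds of tests.

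- A *pair test* involves two groups, and every route leads directly from $P$ to $Q$. We use the pair tests $\{F_0^-,F_1^+\}$, $\{B_0,F_k^-\}$, $\{B_N,F_k^+\}$, and $\{X_i,Y_{i,k}\}$ for all admissible $i$ and $k$.
- For $i\in[N]$ and $j\in[M]$, the test $E_{i,j}$ has $P$ in $A_{i,j}$ and $Q$ in $B_{i-1,j}$. Route $k$ passes through a probe of $F_k^+$. If $x_i$ is a literal of $C_j$, then every route $k\ge1$ first visits a probe of $Y_{i,k}$.
- For $i\in[N]$ and $j\in[M]$, the test $O_{i,j}$ has $P$ in $A_{i,j}$ and $Q$ in $B_{i,j}$. Route $k$ passes through a probe of $F_k^-$. If $\neg x_i$ is a literal of $C_j$, then every route $k\ge1$ first visits a probe of $Y_{i,k}$.

The *home side* of $E_{i,j}$ is $+$, and that of $O_{i,j}$ is $-$.

**Links.** Every step of route $k$, from a probe $\pi$ to the next probe $\pi'$, gives a *link*. Put $\psi=\varphi_k$ if $\pi'=Q$, and $\psi=\varphi_0$ otherwise. The link consists of one new *core vertex* for every $s$ in the domain of $\psi$, and we say that this vertex *joins* $\pi(s)$ and $\pi'(\psi(s))$. The link and its vertices carry the labels of $\pi$ and $\pi'$. A link is *upper* if it has label $a$ or some label $y_k$, and *lower* otherwise. All links with label $b$ are lower.

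**Slots.** On each side, every link is assigned a *slot*. Slots are triples, ordered lexicographically.

| links | slot on side $-$ | slot on side $+$ |
|---|---|---|
| of $\{F_0^-,F_1^+\}$ | $(-1,0,0)$ | $(-1,0,0)$ |
| of $\{B_0,F_k^-\}$ | $(0,0,k)$ | $(0,0,k)$ |
| of $\{X_i,Y_{i,k}\}$ | $(i,0,k)$ | $(i,0,k)$ |
| of $\{B_N,F_k^+\}$ | $(N+2,0,k)$ | $(N+2,0,k)$ |
| upper links of $E_{i,j}$ | $(i,j,1)$ | $(i,j,2)$ |
| lower links of $E_{i,j}$ | $(i-1,j,3)$ | $(i,j,2)$ |
| upper links of $O_{i,j}$ | $(i,j,2)$ | $(i,j,3)$ |
| lower links of $O_{i,j}$ | $(i,j,2)$ | $(i+1,j,1)$ |

On either side, a slot contains links of only one test. The following properties can be read off the table.

**Observation 3.2.**

1. *If side $\sigma$ is allowed for the group of a probe $\pi$, then all links at $\pi$ have the same slot $\tau_\sigma(\pi)$ on that side. No other link in this slot has the label of $\pi$.*
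2. *The slots order the upper links in the same way on both sides. The same holds for the lower links.*
3. *If two groups have the same label and are both allowed on side $\sigma$, then the slots $\tau_\sigma(\pi)$ of one group all precede those of the other.*

**Edges.** Every group is a clique. Two core vertices are adjacent if they share a label. We add an independent set $Z$ of $W$ vertices adjacent to all core vertices. Finally, consider a probe vertex $\pi(s)$ and a core vertex $v$ that has the label of $\pi$.

- If $v$ joins a vertex $\pi(s')$, then $\pi(s)v$ is an edge if and only if $s\le s'$.
- Otherwise, let $\sigma$ be an allowed side for the group of $\pi$. Then $\pi(s)v$ is an edge if and only if the slot of the link of $v$ on side $\sigma$ comes after $\tau_\sigma(\pi)$. By Observation 3.2(2), this does not depend on $\sigma$.

There are no other edges. The graph $G$ has $O(NMW)$ vertices.

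### 3.3 Correctness

**Lemma 3.3.** *If the formula is satisfiable, then $\mathsf{si}(G)\le2\rho+1$.*

*Proof.* We first place each group on an allowed side. Put $F_k^\sigma$ on side $\sigma$. Put the groups $Y_{i,k}$ on side $-$ if $x_i$ is true and on side $+$ otherwise, and put $X_i$ on the opposite side.

For every clause $C_j$, choose a true literal. Let $T_j$ be $E_{i,j}$ if this literal is $x_i$, and $O_{i,j}$ if it is $\neg x_i$. Consecutive members of the sequence
$$B_{0,j},\ A_{1,j},\ B_{1,j},\ \dots,\ A_{N,j},\ B_{N,j}$$
contain the hubs of $E_{1,j},O_{1,j},\dots,E_{N,j},O_{N,j}$, so $T_j$ cuts the sequence into two parts. In the first part, put the $A$-groups on side $-$ and the $B$-groups on side $+$. In the second part, do the opposite. For every $j$ this puts $B_0$ on side $+$ and $B_N$ on side $-$.

For each test and each side, the probes placed on that side and the links between them form a forest. Indeed, a pair test has one probe on each side. In any other test, every route is interrupted on the side opposite to the home side. On the home side, the tests $T_j$ miss all their $Y$-probes, which leaves only route $0$ intact, and the remaining tests miss a hub.

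Represent the slots, in their order, by disjoint open subintervals of $(1,\infty)$. For every probe $\pi$ placed on side $\sigma$, choose numbers $p(\pi(0))<\dots<p(\pi(W-1))$ in $\tau_\sigma(\pi)$, such that two vertices on the same side that are joined by a core vertex get the same number. This can be done by traversing the trees of the forests. A link to a probe that is already numbered prescribes increasing numbers, in the correct slot, for some vertices of the next probe, and we interpolate the others.

For a core vertex $v$, let $p_\sigma(v)$ be the number of a vertex on side $\sigma$ that $v$ joins. If there is no such vertex, choose any number in the slot of its link on side $\sigma$. Put $R(v)=[-p_-(v),p_+(v)]$. A vertex $u$ of a group $g$ on side $+$ gets the interval $[p(u),\max_{u'\in g}p(u')]$, and on side $-$ we take the mirror image. The vertices of $Z$ become distinct points of $[-1,1]$ and get all labels. All other vertices keep the labels from the construction.

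The adjacencies within the core and at $Z$ are represented correctly. Each group is a clique, and different groups with the same label are disjoint by Observation 3.2(3). A probe vertex $u$ on side $\sigma$ meets a core vertex $v$ if and only if $p(u)\le p_\sigma(v)$. If they share a label, then by Observation 3.2(1) this is precisely the rule that defines their adjacency. ∎

Now let $(R,L)$ be an arbitrary $c$-simultaneous interval representation of $G$ with $c<\beta/23$. It need not respect the labels, slots, or allowed sides of the construction. By enlarging the intervals slightly, we may assume that all left endpoints are distinct. Since $c<|Z|$, Observation 2.1 lets us assume that all core intervals contain $0$. The intervals of each group have a common point as well. Fix such a point, and say that the group is on side $+$ if the point is non-negative and on side $-$ otherwise.

**Lemma 3.4.** *No test has all its groups on the same side.*

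*Proof.* Suppose by symmetry that all groups of some test are on side $+$. Then a probe vertex $u$ of this test meets a core vertex $v$ if and only if $\ell(u)\le r(v)$. Choose $\theta$ such that exactly half of the vertices of the hub $P$ satisfy $\ell(u)\le\theta$. Call a probe vertex $u$ *early* if $\ell(u)\le\theta$, and *late* otherwise. Let $S=\{s: P(s)\text{ is early}\}$.

Consider a link at a probe $\pi$ of the test. Call a vertex $v$ of this link *critical at $\pi$* if it joins an early vertex of $\pi$ and $r(v)>\theta$. Suppose $v$ and $v'$ are critical and join $\pi(s)$ and $\pi(s')$ with $s<s'$. Then $\pi(s')$ meets $v$ but is not adjacent to it, so these two vertices share no label. Hence the edges $\pi(s)v$ and $\pi(s')v'$ have no common label. It follows that the link has at most $c$ vertices that are critical at $\pi$.

A core vertex adjacent to a late vertex satisfies $r(v)>\theta$. Thus a core vertex that joins an early and a late vertex is critical at one end of its link. Each link has at most $2c$ such vertices.

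Let $k\ge1$. For $s$ in the domain of $\varphi_k$, follow route $k$ from $P(s)$ to $Q(\varphi_k(s))$, and then follow route $0$ back to $P(\varphi_k(s))$. This uses at most five links, and different values of $s$ use different core vertices. If $S$ splits $(s,\varphi_k(s))$, then one of the core vertices used joins an early and a late vertex. So for each $k$, at most $10c$ of these pairs are split.

Next, suppose that $P(s)$ is late and $P(s+1)$ is early. The first link of route $0$ contains a vertex that joins $P(s+1)$. This vertex is also adjacent to $P(s)$ and hence critical at $P$. So there are at most $c$ such indices $s$. Changes from late to early alternate with changes from early to late, so at most $2c+1$ pairs $(s,s+1)$ are split.

Altogether, $\gamma(S)\le 20c+2c+1\le23c<\beta$, contradicting Lemma 3.1. ∎

**Lemma 3.5.** *If $\mathsf{si}(G)<\beta/23$, then the formula is satisfiable.*

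*Proof.* We apply Lemma 3.4 to the pair tests first. After mirroring if necessary, every $F_k^\sigma$ is on side $\sigma$, the group $B_0$ is on side $+$, and $B_N$ is on side $-$. For each $i$, the groups $Y_{i,k}$ are on a common side. Set $x_i$ to true if this side is $-$.

Suppose that $C_j$ is not satisfied. Then every $Y$-group involved in a test $E_{i,j}$ or $O_{i,j}$ is on the home side of that test. If $B_{i-1,j}$ is on side $+$, then $E_{i,j}$ forces $A_{i,j}$ to side $-$, and $O_{i,j}$ in turn forces $B_{i,j}$ to side $+$. By induction, $B_N$ is on side $+$, a contradiction. ∎

**Theorem 3.6.** *For every $\varepsilon>0$, it is NP-hard to distinguish*

1. *$n$-vertex graphs with $\mathsf{si}(G)\le5$ from those with $\mathsf{si}(G)>n^{1/2-\varepsilon}$;*
2. *$n$-vertex graphs with $\mathsf{si}(G)\le7$ from those with $\mathsf{si}(G)>n^{1-\varepsilon}$.*

*Proof.* We may assume $\varepsilon<1/2$. We have $n\le\alpha NMW$ for an absolute constant $\alpha$. Let $W$ be the least power of $4$ that exceeds both $(\alpha NM)^{1/\varepsilon}$ and a sufficiently large constant depending on $\varepsilon$. Then $G$ can be constructed in polynomial time, and $n\le W^{1+\varepsilon}$. Consequently,
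$$n^{1/2-\varepsilon}\le W^{1/2-\varepsilon/2}<\frac{\sqrt W}{23}\qquad\text{and}\qquad n^{1-\varepsilon}\le W^{1-\varepsilon^2}<\frac{W}{184\log_2W}.$$
The claims follow from Lemmas 3.3 and 3.5 with $\rho=2$ and $\rho=3$, respectively. ∎

**Corollary 3.7.** *Unless P = NP, there is no constant $c$ for which a polynomial-time algorithm finds a $c$-simultaneous interval representation of every graph with $\mathsf{si}(G)\le5$. In particular, the simultaneous interval number has no FPT or XP approximation for any function $f$.*

The exponent in Theorem 3.6(2) cannot be improved, even if $7$ is replaced by a larger constant. A graph with $\mathsf{si}(G)\le d$ has at most $2^{2^d}n$ maximal cliques [1, Section 5], and they can be listed with polynomial delay [21]. Using one label for each maximal clique and the same interval for all vertices gives a representation. So for fixed $d$, we can in polynomial time either conclude that $\mathsf{si}(G)>d$ or find a representation with $O(n)$ labels.

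## 4 Domination and Independent Sets

### 4.1 Algorithms Without a Representation

The search trees in [1, Section 7] rest on an exchange argument at the interval that ends first. We restate it in terms of neighborhoods, which an algorithm can inspect directly. For $v\in U\subseteq V(G)$, let $\mathcal F(U,v)=\{N[u]\cap U: u\in N[v]\}$.

**Lemma 4.1.** *Every non-empty set $U\subseteq V(G)$ contains a vertex $v$ such that $\mathcal F(U,v)$ is a union of at most $2^{\mathsf{si}(G)}$ chains under inclusion.*

*Proof.* Fix an optimal representation and choose $v\in U$ with $r(v)$ minimum. Let $u,w\in N[v]$ be distinct, with $L(u)=L(w)$ and $r(u)\le r(w)$. This label set is non-empty. Every $x\in N[u]\cap U$ shares a label with $w$ and satisfies $\ell(x)\le r(u)\le r(w)$ and $\ell(w)\le r(v)\le r(x)$. Hence $x\in N[w]$. So each label set contributes one chain. ∎

**Theorem 4.2.** *Given only a graph $G$ and an integer $k$, the existence of a dominating set of size at most $k$, and of an independent set of size $k$, can be decided in time $2^{k\,\mathsf{si}(G)}n^{O(1)}$.*

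*Proof.* For domination, we maintain the set $U$ of undominated vertices. Choose $v\in U$ such that $\mathcal F(U,v)$ has as few inclusion-maximal members as possible. Some vertex of $N[v]$ must be selected, and we may assume that its trace on $U$ is maximal. We branch over these traces, remove the chosen one from $U$, and decrease $k$ by one.

For independence, let $U$ be the vertex set of the current graph $G$. Choose $v$ such that $\mathcal F(U,v)$ has as few inclusion-minimal members as possible. A maximum independent set contains some $w\in N[v]$, and its other vertices avoid every minimal member $N[u]\subseteq N[w]$. We therefore branch over the minimal members $N[u]$ and continue with $G-N[u]$ and $k-1$. Deleting vertices does not increase $\mathsf{si}$.

By Lemma 4.1, both search trees have at most $2^{\mathsf{si}(G)}$ children per node, and their depth is at most $k$. ∎

If $k$ is unbounded, a weaker decomposition can replace the representation. A *branch decomposition* is a subcubic tree whose leaves are the vertices of $G$, so each of its edges defines a cut of $G$. Its *mim-width* is the largest size of an induced matching in the bipartite graph of such a cut. Given a decomposition of mim-width $w$, minimum dominating sets and minimum independent dominating sets can be found in time $n^{O(w)}$ [2, 13].

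**Theorem 4.3.** *Given $d\ge1$ and a graph $G$ with $\mathsf{si}(G)\le d$, a branch decomposition of mim-width at most $32d^2$ can be computed in time $2^{O(d^2)}n^{O(d)}$. Hence minimum (independent) dominating sets can be found in time $n^{O(d^2)}$.*

*Proof.* The tree-independence number of $G$ is at most $d$ [1, Section 3]. For such graphs, the algorithm of Dallard et al. [14] finds, in the stated time, a tree decomposition in which no bag contains more than $8d$ independent vertices. By copying bags, make the tree subcubic and assign to each vertex its own leaf, whose bag contains it. After pruning the unused leaves we have a branch decomposition. For each of its cuts, one bag contains an endpoint of every cut edge.

Fix a $d$-simultaneous interval representation and an induced matching of a cut. Write its edges as $u_iv_i$ with $u_i$ in that bag. Divide them into $2d$ classes according to the side of the cut containing $u_i$ and a label of $u_iv_i$. Within a class, no $8d+1$ of the intervals $u_i$ are pairwise disjoint, so $8d$ points pierce them all.

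Suppose three of these intervals contain the same point, say $0$. By symmetry, we may assume that $u_1,u_2$ are among them and $r(v_1),r(v_2)\ge0$. Since $u_1$ misses $v_2$ and $u_2$ misses $v_1$, we obtain
$$\ell(v_1)\le r(u_1)<\ell(v_2)\le r(u_2)<\ell(v_1),$$
a contradiction. So every class has at most $16d$ edges. ∎

### 4.2 Lower Bounds

We reduce from a variant of the counter machines of Bodlaender et al. [8].

**Problem 2** (Monotone Selection).
**Input:** Non-empty linearly ordered sets $D_1,\dots,D_t$ (*tracks*) of size at most $q$, and $T$ *rounds*, each with at most $b$ *checks*. A check is a tuple $(i,S,j,S')$ with $i\ne j$, $S\subseteq D_i$, and $S'\subseteq D_j$.
**Question:** Are there non-decreasing sequences $p_i(1),\dots,p_i(T)\in D_i$ such that no check $(i,S,j,S')$ of any round $\tau$ has both $p_i(\tau)\in S$ and $p_j(\tau)\in S'$?

The next construction uses staggered rows of intervals, as does the reduction for independent domination in [1].

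**Lemma 4.4.** *An instance of Monotone Selection can be transformed in logarithmic space into an equivalent instance of Independent Set, and into one of Dominating Set. Both have $O((tq+b)T)$ vertices, solution size $k=tT$, and a given $(t+2b)$-simultaneous interval representation.*

*Proof.* Number the elements of each $D_i$ increasingly from $1$. For every round $\tau$ and every $p\in D_i$, create a vertex $v(\tau,i,p)$ with label $i$ and interval
$$[\,2q\tau+p,\ 2q(\tau+1)+p-\tfrac12\,].$$
The interval $J_\tau=[2q\tau+q,\,2q\tau+2q]$ is contained in all intervals of round $\tau$ and meets no interval of another round. So the vertices with fixed $\tau$ and $i$ form a clique $K_{\tau,i}$, and rounds of equal parity do not meet. The $h$-th check of round $\tau$ uses the additional label $(h,\tau\bmod2)$.

For Independent Set, give the label of a check $(i,S,j,S')$ to the vertices $v(\tau,i,p)$ with $p\in S$ and $v(\tau,j,p)$ with $p\in S'$. An independent set of size $tT$ takes one vertex from each $K_{\tau,i}$. The vertices $v(\tau,i,p)$ and $v(\tau+1,i,p')$ are adjacent exactly when $p'<p$. All other edges between different cliques correspond to failed checks. This proves the equivalence.

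For Dominating Set, number the tracks in reverse, and give the label of a check to the vertices with $p\notin S$ and $p\notin S'$ instead. Add the following vertices, each represented by a point with a single label:

- for every $\tau$ and $i$, two *guards* with label $i$ at distinct points of $J_\tau$;
- for every check of round $\tau$, a point of $J_\tau$ with the label of that check;
- for $\tau<T$, every $i$, and $1\le p<|D_i|$, the point $2q(\tau+1)+p+\frac14$ with label $i$.

The guards force a dominating set of size at most $tT$ to consist of exactly one vertex from each $K_{\tau,i}$. Such a set dominates the point of a check exactly when the check is passed. Finally, $v(\tau,i,p')$ and $v(\tau+1,i,p'')$ dominate all points of the third kind for $(\tau,i)$ exactly when $p''\le p'$. As the numbering was reversed, this is the required monotonicity. ∎

Independent Set and Dominating Set are known to be XNLP-hard when parameterized by linear mim-width [7]. Since linear mim-width is at most $\mathsf{si}(G)$ [1], the following result is stronger.

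**Theorem 4.5.** *Independent Set and Dominating Set are XNLP-hard, and hence W[$i$]-hard for every $i$, when parameterized by the number of labels of a given representation. In particular, they are XNLP-hard when parameterized by $\mathsf{si}(G)$.*

*Proof.* The problem Accepting NNCCM concerns $t$ counters with values in $\{0,\dots,q-1\}$, with $q$ given in unary, that may increase but never decrease. It asks whether they can pass a given sequence of checks, each forbidding one pair of values for two specified counters. It is XNLP-complete with parameter $t$ [8]. This is Monotone Selection with $b=1$, where a check that names the same counter twice is either void or can be expressed with one additional track of size one. Now apply Lemma 4.4. ∎

**Theorem 4.6.** *Assume the Exponential Time Hypothesis. Even if a $d$-simultaneous interval representation is given, neither Independent Set nor Dominating Set with solution size $k$ can be solved*

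1. *in time $f(d)\,n^{o(d)}$ for any function $f$, or*
2. *in time $2^{g(k,d)}n^{O(1)}$ for any function $g$ with $g(k,d)/(kd)\to0$ as $\min\{k,d\}\to\infty$.*

*Proof.* By the Sparsification Lemma [16], there is a $\delta>0$ such that 3-SAT with $M$ clauses cannot be solved in time $O(2^{\delta M})$. Fix a large constant $u$ and let $\lambda\ge1$ be an integer. Divide the clauses into $u$ parts of size at most $\lceil M/u\rceil$. Write the satisfying assignments of part $i$ as bit strings, padded to length $s=3\lceil M/u\rceil$. We may assume that there is at least one. They form a track $D_i$ in lexicographic order and a track $D_i'$ in the reverse order. Equality of two bits in different tracks can be expressed by two checks.

Cut the strings into $B=\lceil s/\lambda\rceil$ blocks of at most $\lambda$ bits, and let $T=3B$. In rounds $h$ and $T+1-h$, for $h\in[B]$, require that the $h$-th blocks in $D_i$ and $D_i'$ agree for every $i$. In the middle $B$ rounds, require that the tracks $D_i$ agree on shared variables. This takes at most $3M\le B\lambda u$ equalities, so $b=2\lambda u$ checks per round suffice.

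A satisfying assignment gives a constant solution. Conversely, we claim that in any solution the first $h$ blocks are constant in rounds $h,\dots,T+1-h$. If the first $h-1$ blocks are constant there, then block $h$ is non-decreasing in $D_i$ and non-increasing in $D'_i$. The two agree in the first and in the last of these rounds, so both are constant. This proves the claim by induction. Hence all tracks are constant in the middle rounds, and they define a satisfying assignment.

Lemma 4.4 yields instances with $n\le2^{3M/u}(M\lambda)^{O(1)}$, $k=6uB$, and $d=2u+4\lambda u$.

- For $\lambda=1$ we have $d=6u$. An algorithm as in (1) would solve 3-SAT in time $O(2^{\delta M})$ once $u$ is large enough.
- For $\lambda=\lceil\sqrt M\rceil$, both $k$ and $d$ tend to infinity with $M$, and $kd=O(uM)$. An algorithm as in (2) would solve 3-SAT in time $2^{o(M)+O(M/u)}$, which is again $O(2^{\delta M})$ for large $u$. ∎

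## 5 Conclusion

Unless P = NP, a representation with a bounded number of labels cannot be found efficiently, even under the promise that five labels suffice. The algorithms for independent sets and dominating sets do not need one, and their dependence on $k\cdot\mathsf{si}(G)$ is asymptotically optimal under the Exponential Time Hypothesis.

Some small cases remain open. The complexity of deciding $\mathsf{si}(G)\le2$ is unknown. Since this problem is polynomial once the labeling is given, a hardness proof would have to exploit the choice of labels, which our reductions do not. We also do not know whether graphs with $\mathsf{si}(G)\le4$ can be represented with a constant number of labels in polynomial time, or whether the gap $n^{1-\varepsilon}$ already occurs with five labels. Finally, it would be interesting to improve the running time in Theorem 4.3 to $n^{O(d)}$, which would match Theorem 4.6.
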